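\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{An Induced Szemer\'edi Theorem and Unavoidable Patterns on Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be a large prime and let $A \subseteq \ZZ/p\ZZ$ have density bounded away from $0$ and $1$. We show that $A$ contains a $k$-term arithmetic progression whose next two terms lie outside $A$, as well as a $k$-term progression that cannot be extended in either direction. We also show that, apart from their obvious consequences and symmetries, these are the only long patterns of membership and non-membership that every such set must display along a progression.

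This answers a question of Alon, Fox, and Zhao, who asked for a $2k$-term progression with its first half in $A$ and its second half outside $A$. Such a progression exists for $k=2$, and need not exist for large $k$. Our positive results come from a regularity lemma: a subset of a cyclic group with few copies of either pattern is close to a union of cosets of a subgroup of bounded index.
\end{abstract}

\section{Introduction} \label{sec:intro}

Szemer\'edi's theorem~\cite{Sz75} states that every dense subset of a large cyclic group contains long arithmetic progressions. In graph theory, one often looks not just for a copy of a given graph but for an induced copy, in which the non-edges are prescribed as well. It is natural to ask for an induced version of Szemer\'edi's theorem. Namely, when can one require that certain terms of a progression lie in the set and that the remaining terms lie outside it? Subgroups give immediate obstructions, so the cleanest setting is a group of prime order. In this paper we answer the question in that setting for all sufficiently long progressions.

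A \emph{word} of length $\ell$ is a string $w = w_0 w_1 \cdots w_{\ell-1}$ of zeros and ones. We write $1^k$ for a string of $k$ ones, and likewise $0^k$. Given a subset $A$ of an abelian group $G$, we say that a pair $(x,d) \in G^2$ \emph{induces $w$ in $A$} if, for every $0 \le i < \ell$, one has $x + id \in A$ if and only if $w_i = 1$. We say that $A$ \emph{contains} $w$ if some pair with $d \ne 0$ induces $w$. When $G$ is finite, the \emph{density} of $w$ in $A$ is the fraction of pairs that induce it.

Call $w$ \emph{unavoidable} if, for every $\delta>0$ and every sufficiently large prime $p$, every $A \subseteq \ZZ/p\ZZ$ with $\delta p \le \abs{A} \le (1-\delta)p$ contains $w$, and \emph{avoidable} otherwise. Unavoidability is preserved by \emph{reversal}, by \emph{complementation} (exchanging $0$ and $1$), and by passing to a block of consecutive letters. Szemer\'edi's theorem says that $1^k$ is unavoidable, and following a progression until it leaves $A$ shows that so is $1^k0$.

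In their work on arithmetic regularity for sets of bounded VC dimension, Alon, Fox, and Zhao \cite[Question~5.5]{AFZ} proposed the following strengthening of Szemer\'edi's theorem. They left it open already for $k=2$, and we are not aware of any later progress.

\begin{question}[Alon--Fox--Zhao] \label{qn:afz}
Is $1^k0^k$ unavoidable for every $k$?
\end{question}

The question is motivated by stability. A \emph{bi-induced half-graph} in $A$ consists of elements $x_1, \dots, x_k$ and $y_1, \dots, y_k$ such that $x_i + y_j \in A$ if and only if $i \le j$. By the stable regularity lemmas of Conant, Pillay, and Terry~\cite{CPT} and Terry and Wolf~\cite{TW}, a subset of a finite abelian group with no large bi-induced half-graph is close to a union of cosets of a subgroup of bounded index. Hence the sets in Question~\ref{qn:afz} always have large bi-induced half-graphs. An occurrence of $1^k0^k$ would give one whose two sides are arithmetic progressions.

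Our first main result strengthens Szemer\'edi's theorem by prescribing two terms outside the set. It only requires that two such elements exist. We prove it in Section~\ref{sec:induced}.

\begin{theorem}[Induced Szemer\'edi theorem] \label{thm:induced}
Fix a positive integer $k$ and $\delta > 0$. If $p$ is a sufficiently large prime, then every $A \subseteq \ZZ/p\ZZ$ with $\delta p \le \abs{A} \le p-2$ contains both $1^k00$ and $01^k0$.
\end{theorem}

In particular, Question~\ref{qn:afz} has a positive answer for $k=2$. Our second main result, proved in Section~\ref{sec:counter}, shows that three terms cannot be prescribed.

\begin{theorem}[Counterexample] \label{thm:counter}
For every prime $p \ge 11$ there is a set $A \subseteq \ZZ/p\ZZ$ with $p/2 \le \abs{A} \le 4p/5$ that does not contain $1^{50000}000$.
\end{theorem}

Thus Question~\ref{qn:afz} has a negative answer for every $k \ge 50000$. Combining the two theorems with two simpler constructions, we determine in Section~\ref{sec:class} exactly which long words are unavoidable.

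\begin{theorem}[Classification] \label{thm:class}
A word of length $\ell \ge 10^5$ is unavoidable if and only if, up to reversal and complementation, it is one of
\[
1^\ell, \qquad 1^{\ell-1}0, \qquad 1^{\ell-2}00, \qquad 01^{\ell-2}0 .
\]
\end{theorem}

The constants here are not optimized. Finitely many shorter words are left undecided, including $1^k0^k$ for $3 \le k < 50000$. We list them in the final section.

The main step toward Theorem~\ref{thm:induced} is a structural result for arbitrary cyclic groups, in the spirit of the regularity lemmas of~\cite{AFZ, CPT, TW}. It says that periodicity is the only reason for a set to have few copies of one of our two words. We prove it in Section~\ref{sec:reg}.

\begin{theorem}[Regularity lemma] \label{thm:reg}
Fix a positive integer $k$, and let $w$ be $1^k00$ or $01^k0$. For every $\epsilon>0$ there are $c>0$ and $M$ such that the following holds for every $N$. If $w$ has density at most $c$ in $A \subseteq \ZZ/N\ZZ$, then there is a subgroup $H$ of index at most $M$ and a union $S$ of $H$-cosets with $\abs{A \Delta S} \le \epsilon N$.
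\end{theorem}

Together, Theorems~\ref{thm:class} and~\ref{thm:reg} give a dichotomy for long words. Either the word occurs $\Omega_\delta(p^2)$ times in every subset of $\ZZ/p\ZZ$ with density between $\delta$ and $1-\delta$, or it is missing altogether from a sequence of sets with densities bounded away from $0$ and $1$.

The proofs of both the positive and the negative results take place largely on the real line. For Theorem~\ref{thm:reg}, we use Furstenberg's multiple recurrence theorem~\cite{Fur} and the structure theory of Host and Kra~\cite{HK} to reduce the problem to compact connected abelian groups, and from there to measurable subsets of $\RR$. For Theorem~\ref{thm:counter}, we build a self-similar subset of $\RR$ and transfer it to $\ZZ/p\ZZ$.

\section{Connected groups} \label{sec:connected}

In this section, we prove a continuous analogue of Theorem~\ref{thm:induced}.

Throughout Sections~\ref{sec:connected}--\ref{sec:induced}, we fix $k \ge 1$, let $w$ be one of the words $1^k00$ and $01^k0$, and write $\ell = k+2$ for its length. For a set $E$, we write $E^1$ for $E$ and $E^0$ for its complement.

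The word $w$ has exactly two zeros, and it is convenient to parametrize a progression by the two corresponding terms $x$ and $y$. The other terms are then $(1-t)x+ty$ for $t \in \Theta$, where
\[
\Theta = \{-1,-2,\dots,-k\} \ \text{ if } w = 1^k00,
\qquad
\Theta = \Bigl\{\frac{1}{k+1}, \dots, \frac{k}{k+1}\Bigr\} \ \text{ if } w = 01^k0 .
\]
So if $B$ is the complement of $A$, in $\RR$ or in $\ZZ/p\ZZ$ with $p>k+1$, then an occurrence of $w$ in $A$ is the same as a pair $x,y \in B$ such that
\begin{equation} \label{eq:pair}
(1-t)x+ty \notin B \quad \text{for all } t \in \Theta .
\end{equation}

We begin with the real line, where $\abs{\cdot}$ denotes Lebesgue measure. If $B$ misses an interval, then we find the pair next to this interval. Otherwise we use the continuity of convolutions, as in the usual proof of Steinhaus's theorem.

\begin{lemma} \label{lem:line}
Let $B \subseteq \RR$ be a measurable set that meets every half-line in positive measure and whose complement has positive measure. Then the set of pairs $(x,y) \in B \times B$ satisfying \eqref{eq:pair} has positive measure.
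\end{lemma}

\begin{proof}
Let $F$ be the closed set of points all of whose neighborhoods meet $B$ in positive measure. Then $B \setminus F$ is null, $F$ has no isolated points, and $F$ is unbounded in both directions.

Suppose first that $F \ne \RR$. Let $(\alpha,\beta)$ be a component of $\RR \setminus F$, so that $\alpha, \beta \in F$. We claim that there are $x_0,y_0 \in F$ with $(1-t)x_0+ty_0 \in (\alpha,\beta)$ for all $t \in \Theta$. If $w=01^k0$, take $x_0=\alpha$ and $y_0=\beta$. If $w = 1^k00$, take $x_0 = \beta$ and any $y_0 \in F$ with $0 < y_0-\beta < (\beta-\alpha)/k$, which exists because $\beta$ is not isolated in $F$. All pairs in a small neighborhood of $(x_0,y_0)$ have the same property, and this neighborhood meets $B \times B$ in positive measure. As $B \cap (\alpha,\beta)$ is null, almost all of these pairs satisfy \eqref{eq:pair}.

Now let $F = \RR$, and assume for contradiction that \eqref{eq:pair} fails for almost every $(x,y) \in B \times B$. After a translation, we may assume that $0$ is a Lebesgue density point of $\RR \setminus B$. For $s>0$, the set $Y = B \cap [-s,s]$ has positive measure. Define
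\[
\Phi(x) = \sum_{t \in \Theta} \int_Y 1_B((1-t)x+ty) \, dy .
\]
By our assumption, $\Phi(x) \ge \abs{Y}$ for almost every $x \in B$. Since $F = \RR$, this holds on a dense set of $x$. The function $\Phi$ is continuous, because translation is continuous in $L^1$, and hence $\Phi(x) \ge \abs{Y}$ for all $x$. We integrate this inequality over $x \in [-s,s]$. Using $\abs{1-t} \ge 1/(k+1)$ and $\abs{1-t}+\abs{t} \le 2k+1$, we get
\[
2s \abs{Y} \le k(k+1) \abs{Y} \cdot \bigl| B \cap [-(2k+1)s,(2k+1)s] \bigr| .
\]
The last factor is $o(s)$ as $s \to 0$, which is a contradiction.
\end{proof}

We pass to compact groups by restricting to the cosets of a one-parameter subgroup. On a compact group, $\abs{\cdot}$ denotes the Haar probability measure.

\begin{proposition} \label{prop:connected}
Let $U$ be a compact connected metrizable abelian group, and let $S \subseteq U$ be a Borel set with $0 < \abs{S} < 1$. Then the set of pairs $(u,v) \in U^2$ that induce $w$ in $S$ has positive measure.
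\end{proposition}

\begin{proof}
Consider the function
\[
f(v) = \int_U \prod_{i=0}^{\ell-1} 1_{S^{w_i}}(u+iv) \, du .
\]
It is continuous and nonnegative, so if the conclusion fails then $f(v)=0$ for \emph{every} $v \in U$.

Since $U$ is connected and metrizable, its dual group $\widehat U$ is torsion-free and countable, so there is an injective homomorphism $\iota \colon \widehat U \to \RR$. By duality, there is a continuous homomorphism $\phi \colon \RR \to U$ with $\chi(\phi(x)) = e^{2\pi i \iota(\chi)x}$ for all $\chi \in \widehat U$. No nontrivial character is constant on the image of $\phi$, so the flow $u \mapsto u + \phi(x)$ is ergodic. Let $B_u = \{x \in \RR : u + \phi(x) \notin S\}$. By the pointwise ergodic theorem, $B_u$ satisfies the hypotheses of Lemma~\ref{lem:line} for almost every $u$.

On the other hand, $f(\phi(d))=0$ for all $d \in \RR$. By Fubini's theorem, for almost every $u$, the set of pairs $(x,d) \in \RR^2$ that induce $w$ in $\RR \setminus B_u$ is null. This contradicts Lemma~\ref{lem:line}.
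\end{proof}

\section{Regularity lemma} \label{sec:reg}

In this section, we deduce Theorem~\ref{thm:reg} from Proposition~\ref{prop:connected} by way of ergodic theory.

A \emph{system} $(X,\mu,T)$ is a standard probability space with an invertible measure-preserving map. It is a \emph{nilsystem} if $X = \mathcal{G}/\Gamma$, where $\mathcal{G}$ is a nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup, $\mu$ is the Haar measure, and $T$ is a translation. Given bounded measurable functions $f_0, \dots, f_{\ell-1}$ on $X$, write
\[
\Lambda(f_0,\dots,f_{\ell-1}) = \lim_{N \to \infty} \frac1N \sum_{n=1}^N \int_X \prod_{i=0}^{\ell-1} f_i(T^{in}x) \, d\mu(x) .
\]

We quote the facts that we need about these averages. Part (a) below is due to Furstenberg~\cite{Fur}. The existence of the limit and parts (b) and (c) are due to Host and Kra \cite[Sections 6, 9, 10, and 12]{HK}; see also \cite[Chapters 16 and 18]{HKbook}. Part (d) follows from Ziegler's limit formula~\cite{Zie}, in the form given in \cite[Section 5]{BHK} and \cite[Chapter 15]{HKbook}.

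\begin{theorem}[Furstenberg; Host--Kra; Ziegler] \label{thm:ergodic}
Let $(X,\mu,T)$ be an ergodic system. The limit defining $\Lambda$ exists, and there is an increasing sequence of factors $Z_1, Z_2, \dots$ of $X$ such that the following hold.
\begin{enumerate}
\item[(a)] If $\mu(D)>0$, then $\Lambda(1_D,\dots,1_D)>0$.
\item[(b)] The value of $\Lambda$ is unchanged if each $f_i$ is replaced by $\EE[f_i \mid Z_\ell]$.
\item[(c)] The factor $Z_1$ is a rotation on a compact metrizable abelian group. For $s \ge 2$, the factor $Z_s$ is an extension of $Z_{s-1}$ by a compact connected metrizable abelian group $U_s$. In particular, $U_s$ acts on $Z_s$ by measure-preserving maps that commute with $T$, and the $U_s$-invariant sets are the $Z_{s-1}$-measurable ones. Moreover, $Z_s$ is an inverse limit of ergodic nilsystems $\mathcal{G}/\Gamma$, on each of which $U_s$ acts by translations by elements of the identity component of $\mathcal{G}$.
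\item[(d)] If $X = \mathcal{G}/\Gamma$ is a nilsystem, then $\Lambda(f_0,\dots,f_{\ell-1})$ is the integral of $f_0 \otimes \dots \otimes f_{\ell-1}$ against a fixed measure on $X^\ell$. This measure is invariant under $(g,g,\dots,g)$ and $(1,g,\dots,g^{\ell-1})$ for every $g$ in the identity component of $\mathcal{G}$.
\end{enumerate}
\end{theorem}

Let $U_1$ be the identity component of the group $Z_1$, acting on $Z_1$ by translation. We write all the groups $U_s$ additively, and denote the action of $u \in U_s$ by $R_u$. For every $s \ge 1$, all bounded measurable functions $f_i$ on $Z_s$, and all $u,v \in U_s$, we have
\begin{equation} \label{eq:invariance}
\Lambda(f_0 \circ R_u, \, f_1 \circ R_{u+v}, \, \dots, \, f_{\ell-1} \circ R_{u+(\ell-1)v}) = \Lambda(f_0, f_1, \dots, f_{\ell-1}).
\end{equation}
For $s=1$, this holds because $\Lambda(f_0,\dots,f_{\ell-1}) = \iint \prod_i f_i(x+iy) \, dx \, dy$ on an ergodic rotation. For $s \ge 2$, it follows from (d) when the $f_i$ come from one of the nilsystems in (c). The general case follows by approximation, since $\Lambda$ is continuous in the $L^1$ norm on uniformly bounded functions.

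In the next proof, we descend through the factors $Z_s$ one at a time. If a set is not $U_s$-invariant, then multiple recurrence gives many progressions whose terms all see nearly the same nontrivial set $S \subseteq U_s$ on their orbits. The invariance \eqref{eq:invariance} lets us move these terms along any progression in $U_s$, and so copy an occurrence of $w$ from $S$.

\begin{proposition} \label{prop:ergodic}
Let $(X,\mu,T)$ be an ergodic system, and let $E \subseteq X$ be measurable. Suppose that
\begin{equation} \label{eq:no-w}
\mu\Bigl( \bigcap_{i=0}^{\ell-1} T^{-in} E^{w_i} \Bigr) = 0 \quad \text{for all } n \ge 1 .
\end{equation}
Then $\mu(E \Delta T^{-m!}E) \to 0$ as $m \to \infty$.
\end{proposition}

\begin{proof}
Write $f_i$ for the indicator function of $E^{w_i}$, so that $\Lambda(f_0,\dots,f_{\ell-1})=0$. Let $g = \EE[1_E \mid Z_\ell]$. If the set $D = \{\gamma \le g \le 1-\gamma\}$ had positive measure for some $\gamma>0$, then parts (a) and (b) of Theorem~\ref{thm:ergodic} would give $\Lambda(f_0,\dots,f_{\ell-1}) \ge \gamma^\ell \Lambda(1_D,\dots,1_D) > 0$. So $g$ takes only the values $0$ and $1$. It follows that $g = 1_E$, that is, $E$ is $Z_\ell$-measurable.

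We claim that if $E$ is $Z_s$-measurable, where $s \ge 1$, then $E$ is $U_s$-invariant. Regard $E$ as a Borel subset of $Z_s$, and for $z \in Z_s$ let
\[
E_z = \{u \in U_s : R_u z \in E\}.
\]
If the claim fails, then $0 < \abs{E_z} < 1$ for a set of $z$ of positive measure. As $L^1(U_s)$ is separable, there is then a Borel set $S \subseteq U_s$ with $0<\abs{S}<1$ such that, for every $\eta>0$, the set of $z$ with $\abs{E_z \Delta S} < \eta$ has positive measure. Let $\tau$ be the measure of the set of pairs that induce $w$ in $S$. By Proposition~\ref{prop:connected}, we have $\tau>0$. Put
\[
D = \{z \in Z_s : \abs{E_z \Delta S} < \tau/(2\ell)\}.
\]
If $u$ and $v$ are independent and uniform in $U_s$, then each $u+iv$ is uniform. So by the union bound, for all $z_0,\dots,z_{\ell-1} \in D$,
\[
\iint \prod_{i=0}^{\ell-1} f_i(R_{u+iv} z_i) \, du \, dv \ge \tau - \ell \cdot \frac{\tau}{2\ell} = \frac{\tau}{2}.
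\]
Now average \eqref{eq:invariance} over $u$ and $v$, and apply this bound with $z_i = T^{in}z$. By dominated convergence,
\[
\Lambda(f_0,\dots,f_{\ell-1})
= \lim_{N \to \infty} \frac1N \sum_{n=1}^N \int_{Z_s} \iint \prod_{i=0}^{\ell-1} f_i(R_{u+iv}T^{in}z) \, du \, dv \, d\mu(z)
\ge \frac{\tau}{2} \, \Lambda(1_D,\dots,1_D).
\]
The right side is positive by Theorem~\ref{thm:ergodic}(a). This contradiction proves the claim.

Applying the claim for $s = \ell, \ell-1, \dots, 1$ in turn, we find that $E$ is measurable with respect to $Z_1/U_1$. This is a totally disconnected compact abelian group, hence profinite, and $T$ acts on it by adding some element $a$. In a profinite group we have $m!\,a \to 0$, and the conclusion follows from the continuity of translation in $L^1$.
\end{proof}

To return to finite groups, we read the set along a random progression and take a limit. Limits of this kind are closely related to the strongly stationary processes studied by Frantzikinakis~\cite{Fra}.

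\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Suppose that the theorem fails for some $\epsilon>0$. Then for every positive integer $j$ there is a finite cyclic group $G_j$ and a set $A_j \subseteq G_j$ such that $w$ has density at most $1/j$ in $A_j$, and $\abs{A_j \Delta S} > \epsilon\abs{G_j}$ whenever $S$ is a union of cosets of a subgroup of index at most $j$.

Let $x$ and $d$ be independent uniform elements of $G_j$, and let $1 \le n \le j$. The element $nd$ is uniform in the subgroup $H = \{ng : g \in G_j\}$, which has index at most $n$. Therefore
\begin{equation} \label{eq:few}
\PP\bigl( (x,nd) \text{ induces } w \text{ in } A_j \bigr) \le n/j .
\end{equation}
Let $\alpha(x)$ be the density of $A_j$ in the coset $x+H$. The union of the cosets with $\alpha \ge 1/2$ differs from $A_j$ in $\abs{G_j}\,\EE[\min\{\alpha,1-\alpha\}]$ elements, so
\begin{equation} \label{eq:aperiodic}
\PP\bigl( 1_{A_j}(x) \ne 1_{A_j}(x+nd) \bigr) = \EE[2\alpha(1-\alpha)] \ge \EE[\min\{\alpha,1-\alpha\}] > \epsilon .
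\end{equation}

Let $\mu_j$ be the law of the random sequence $(1_{A_j}(x+id))_{i \in \ZZ}$. This is a measure on $X = \{0,1\}^\ZZ$, and it is invariant under the shift $T$ because $(x+d,d)$ has the same distribution as $(x,d)$. Let $\mu$ be a weak limit of a subsequence of the $\mu_j$, and let $E = \{\omega \in X : \omega_0 = 1\}$. By \eqref{eq:few}, the measure $\mu$ satisfies \eqref{eq:no-w}, and hence so does almost every ergodic component of $\mu$. Applying Proposition~\ref{prop:ergodic} to each component and using dominated convergence, we get $\mu(E \Delta T^{-m!}E) \to 0$. But \eqref{eq:aperiodic} gives $\mu(E \Delta T^{-n}E) \ge \epsilon$ for all $n \ge 1$, a contradiction.
\end{proof}

\section{Induced Szemer\'edi theorem} \label{sec:induced}

In this section, we prove Theorem~\ref{thm:induced}.

The regularity lemma gives no information when the complement of $A$ is very sparse, so we treat that case separately. We will show that if $A$ does not contain $w$, then its complement has small doubling. A sparse set with small doubling behaves like a set of integers, in which a pair satisfying \eqref{eq:pair} is easy to find.

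We write $t \cdot H = \{th : h \in H\}$ for a dilate, and $mH = H + \dots + H$ for the $m$-fold sumset. We quote two results from additive combinatorics.

\begin{theorem}[Balog--Szemer\'edi--Gowers; see {\cite[Section 2.5]{TV}}] \label{thm:bsg}
For every $k$ there is $C$ such that the following holds. If $X$, $Y$, $Z$ are $n$-element subsets of an abelian group and $x+y \in Z$ for at least $n^2/k$ pairs $(x,y) \in X \times Y$, then there is $X' \subseteq X$ with $\abs{X'} \ge n/C$ and $\abs{X'-X'} \le Cn$.
\end{theorem}

\begin{theorem}[Rectification~\cite{BLR,GR}] \label{thm:rect}
For all $L$ and $s$ there is $\eta>0$ such that the following holds. If $p$ is prime and $B \subseteq \ZZ/p\ZZ$ satisfies $\abs{B} \le \eta p$ and $\abs{B+B} \le L\abs{B}$, then $B$ is Freiman isomorphic of order $s$ to a set of integers.
\end{theorem}

\begin{lemma} \label{lem:sparse}
There is $\eta = \eta(k)>0$ such that if $p>k+1$ is prime and $B \subseteq \ZZ/p\ZZ$ satisfies $2 \le \abs{B} \le \eta p$, then some pair $x,y \in B$ satisfies \eqref{eq:pair}.
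\end{lemma}

\begin{proof}
Suppose instead that for all $x,y \in B$ there is $t \in \Theta$ with $(1-t)x+ty \in B$. One value of $t$ works for at least $\abs{B}^2/k$ pairs. Applying Theorem~\ref{thm:bsg} to the sets $(1-t) \cdot B$, $t \cdot B$, and $B$, and then undoing the dilation, we obtain $H \subseteq B$ with $\abs{H} \ge \abs{B}/C$ and $\abs{H-H} \le C\abs{B}$.

Next we use Ruzsa's covering argument. For each $x \in B$ there are $t_x \in \Theta$ and $H_x \subseteq H$ with $\abs{H_x} \ge \abs{H}/k$ such that the set $(1-t_x)x + t_x \cdot H_x$ is contained in $B$. For each $t \in \Theta$, let $X_t$ be a maximal collection of elements $x$ with $t_x = t$ for which these sets are pairwise disjoint. Then $\abs{X_t} \le kC$, and by maximality
\[
B \subseteq \bigcup_{t \in \Theta} \Bigl( X_t + \frac{t}{1-t} \cdot (H-H) \Bigr).
\]
Let $q = (k+1)!$ and $m = kq$. Each $qt/(1-t)$ is an integer of absolute value at most $m$, so $q \cdot B$ is covered by at most $k^2C$ translates of $mH-mH$. As $\abs{H-H} \le C^2\abs{H}$, the Pl\"unnecke--Ruzsa inequality \cite[Section 6.5]{TV} gives $\abs{2mH-2mH} \le C^{8m}\abs{H}$. Hence $\abs{B+B} \le L\abs{B}$, where $L$ depends only on $k$.

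If $\eta$ is small enough, then by Theorem~\ref{thm:rect} the set $B$ is Freiman isomorphic of order $k+1$ to a set $B' \subseteq \ZZ$. Such an isomorphism preserves each relation $z = (1-t)x+ty$ with $t \in \Theta$. So for all $x,y \in B'$ there is $t \in \Theta$ with $(1-t)x+ty \in B'$. Take $x<y$ to be the two smallest elements of $B'$. Then $(1-t)x+ty$ is either smaller than $x$ or strictly between $x$ and $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
Let $\eta$ be as in Lemma~\ref{lem:sparse}, and let $B$ be the complement of $A$. If $\abs{B} \le \eta p$, then the lemma shows that $A$ contains $w$. Otherwise, apply Theorem~\ref{thm:reg} with $\epsilon = \min\{\delta,\eta\}/2$. When $p>M$, the only subgroup of index at most $M$ is the whole group, and $A$ differs from both $\emptyset$ and $\ZZ/p\ZZ$ in more than $\epsilon p$ elements. So $w$ has density greater than $c$ in $A$.
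\end{proof}

\section{A counterexample} \label{sec:counter}

In this section, we prove Theorem~\ref{thm:counter}. Let $K = 50000$.

We construct a bounded set $S \subseteq \RR$ that contains an interval, and in which every three-term progression with small common difference returns to $S$ within $K$ further steps. The set $A$ will be the complement of a copy of $S$. A single interval fails because progressions run out of its ends. To catch them, we place a geometric sequence of smaller intervals beyond each end, positioned so that no progression runs across three of them. The new intervals have ends of their own, so we repeat the construction for each one.

For $j \ge 0$, let
\[
r_j = \frac{(2/3)^j}{300}
\qquad\text{and}\qquad
\phi_j(x) = 4 - r_j(300-x).
\]
Define $S_0 = [-3,3]$ and
\[
S_{n+1} = S_0 \cup \bigcup_{j \ge 0} \bigl( \phi_j(S_n) \cup -\phi_j(S_n) \bigr),
\qquad
S = \bigcup_{n \ge 0} S_n .
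\]
The sets $S_n$ are increasing, symmetric about $0$, and contained in $[-4,4]$. The set $S$ is the union of $[-3,3]$ and the copies $\pm\phi_j(S)$. We have $C_j \subseteq \phi_j(S) \subseteq I_j$, where
\[
C_j = [4-303r_j, \, 4-297r_j]
\qquad\text{and}\qquad
I_j = [4-304r_j, \, 4-296r_j].
\]
In particular $C_0 = [2.99,3.01]$, so $[-3.01,3.01] \subseteq S$.

\begin{lemma} \label{lem:ladder}
The intervals $I_j$ have the following properties.
\begin{enumerate}
\item[(a)] If $i<j$, then $I_j$ lies to the right of $I_i$, at distance more than $90r_i$.
\item[(b)] If $j \ge 1$, then $I_j \subseteq (3.3,4)$.
\item[(c)] No three-term progression has its terms in three different intervals $I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $296 - \frac23 \cdot 304 > 90$, and part (b) from $304r_1 < 0.7$. For (c), suppose that $4-u_1 < 4-u_2 < 4-u_3$ is such a progression, with middle term in $I_j$. Then $u_1+u_3 = 2u_2 \in [592r_j, 608r_j]$. If the first term lies in $I_i$ with $i \le j-2$, then $u_1 \ge 666r_j$, which is too large. So it lies in $I_{j-1}$, giving $u_1 \in [444r_j,456r_j]$ and hence $u_3 \in [136r_j,164r_j]$. However, $u_3 > 197r_j$ if the last term lies in $I_{j+1}$, and $u_3 \le \frac49 \cdot 304r_j < 136r_j$ if it lies in a later interval.
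\end{proof}

\begin{lemma} \label{lem:return}
If $0 < d \le 1/100$ and $x-2d, x-d, x \in S$, then $x+md \in S$ for some integer $1 \le m \le K$.
\end{lemma}

\begin{proof}
Note that it suffices to find a closed interval of length at least $d$ inside $S \cap (x,x+Kd]$.

We use induction on the least $n$ with $x \in S_n$. If $x \in [-3,3]$, then $x+d \in [-3.01,3.01] \subseteq S$. So we may assume that $\abs{x}>3$ and that $x \in \sigma\phi_j(S_{n-1})$ for some $j \ge 0$ and some sign $\sigma$. There are four cases.

\smallskip
\emph{Case 1: $d \le r_j/100$.} The three terms lie within $r_j/50$ of $x$, and we claim that they all lie in $\sigma\phi_j(S)$. A term of absolute value greater than $3$ lies in some $\sigma\phi_i(S)$, and $i=j$ by Lemma~\ref{lem:ladder}(a). By Lemma~\ref{lem:ladder}(b), a term of absolute value at most $3$ can occur only if $j=0$, and then it lies in $\sigma C_0 \subseteq \sigma\phi_0(S)$. This proves the claim.

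The map $y \mapsto \sigma\phi_j(\sigma y)$ is affine with slope $r_j$, and it sends $S$ onto $\sigma\phi_j(S)$ and $S_{n-1}$ onto $\sigma\phi_j(S_{n-1})$. The preimages of the three terms form a progression in $S$ with common difference $d/r_j \le 1/100$ and last term in $S_{n-1}$. We are done by induction.

\smallskip
\emph{Case 2: $x<0$ and $d > r_j/100$.} If $j=0$, then $-3-400d < x < -3$, and the interval $[-3,-3+d]$ works. If $j \ge 1$, let $i$ be the largest index less than $j$ with $6r_i \ge d$, which exists since $6r_0 = 1/50$. Either $i=j-1$ or $6r_{i+1}<d$, and in both cases $r_i < 150d$. The interval $-C_i$ has length $6r_i \ge d$ and lies in $(x,x+303r_i] \subseteq (x,x+Kd]$.

\smallskip
\emph{Case 3: $x>0$ and $r_j/100 < d \le 4r_j$.} The interval $C_{j+1}$ has length $6r_{j+1} = 4r_j \ge d$ and lies in $(x,x+304r_j] \subseteq (x,x+Kd]$.

\smallskip
\emph{Case 4: $x>0$ and $d > 4r_j$.} We show that this case does not occur. Since $4r_0 > 1/100$, we have $j \ge 1$, and so all three terms exceed $3$ by Lemma~\ref{lem:ladder}(b). Each therefore lies in one of the intervals $I_i$, and by Lemma~\ref{lem:ladder}(c) two of them lie in the same $I_i$. Then $d \le 8r_i$, and Lemma~\ref{lem:ladder}(a) forces the third term to lie in $I_i$ too. So $i=j$ and $2d \le 8r_j$, a contradiction.
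\end{proof}

Progressions with a larger common difference are caught when they wrap around the group.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let
\[
B = \{x \in \ZZ/p\ZZ : 20x/p \in S + 20\ZZ\},
\]
and let $A$ be the complement of $B$. Since $[-3,3] \subseteq S \subseteq [-4,4]$, we have $0.3p-1 \le \abs{B} \le 0.4p+1$. Thus $p/2 \le \abs{A} \le 4p/5$.

Suppose that three consecutive terms of a non-constant progression lie in $B$, and let $y_0,y_1,y_2 \in S$ be the corresponding real numbers. The number $y_0-2y_1+y_2$ is a multiple of $20$ of absolute value at most $16$, so it is zero. Hence the $y_i$ form a real progression with common difference $d$, where $0<\abs{d} \le 4$. The $m$-th subsequent term of the original progression lies in $B$ if and only if $y_2+md \in S+20\ZZ$.

As $S=-S$, we may assume that $d>0$. If $d \le 1/100$, then $y_2+md \in S$ for some $1 \le m \le K$ by Lemma~\ref{lem:return}. If $d>1/100$, then $y_2+md \in [17,23] \subseteq S+20$ for some $1 \le m \le 2700$. So $A$ does not contain $0001^K$, and by reversal it does not contain $1^K000$.
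\end{proof}

\section{Classification of long words} \label{sec:class}

In this section, we prove Theorem~\ref{thm:class}.

Testing a word against a short interval and its complement leaves only three families of candidates. We say that a word is \emph{alternating} if no two consecutive letters are equal.

\begin{lemma} \label{lem:candidates}
Up to reversal and complementation, every unavoidable word of length $\ell \ge 5$ is alternating, or is $01^{\ell-2}0$, or is $1^a0^b$ with $a \ge b \ge 0$.
\end{lemma}

\begin{proof}
Let $w$ be such a word, and let $J = \{i : w_i=1\}$. We first show that $J$ is an arithmetic progression. We may assume that $\abs{J} \ge 3$. For large $p$, let $A$ be the set of residues of the integers in $[0,p/(2\ell))$, and let $(x,d)$ induce $w$ in $A$. For $i \in J$, let $a_i$ be the integer in this range that represents $x+id$.

For $h,i,j \in J$, the integer $(i-h)(a_j-a_h)-(j-h)(a_i-a_h)$ is divisible by $p$ and has absolute value less than $p$, so it is zero. Hence $i \mapsto a_i$ is the restriction to $J$ of a real affine function, of slope $\lambda$, say. Let $g$ be the greatest common divisor of the differences of elements of $J$. Writing $g$ as an integer combination of these differences, we see that $g\lambda$ is an integer congruent to $gd$. So if $h = \min J$ and $h \le h+mg \le \max J$, then $x+(h+mg)d$ is represented by the integer $a_h+mg\lambda$. This integer lies between $a_h$ and $a_{\max J}$, so $h+mg \in J$. Thus $J$ is a progression. By complementation, the positions of the zeros also form a progression.

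We may assume that $w$ has at least three ones, the first three of which are in positions $h$, $h+g$, and $h+2g$. If $g \ge 3$, then there are zeros in positions $h+1$, $h+2$, and $h+g+1$, which forces a zero in position $h+g$. This is impossible. If $g=2$, then there are zeros in positions $h+1$ and $h+3$ but not $h+2$. So both progressions have common difference $2$, and $w$ is alternating. If $g=1$, then the ones form a block. If there are zeros on both sides of this block, then there is exactly one on each side, as otherwise the zeros would also form a block.
\end{proof}

Long alternating words are ruled out by a $2$-adic analogue of the construction in Section~\ref{sec:counter}. It is much simpler, and is given by the classical period-doubling sequence. We write $v_2(m)$ for the exponent of $2$ in $m$.

\begin{lemma} \label{lem:alternating}
The word $101010101$ is avoidable.
\end{lemma}

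\begin{proof}
For an odd prime $p$, let $A$ be the set of residues of the integers $1 \le m \le p/4$ for which $v_2(m)$ is even. Then $p/8-1 \le \abs{A} \le p/4$. Suppose that $(x,d)$ induces $101010101$ in $A$. The five terms in $A$ are represented by integers in $[1,p/4]$. Their second differences are multiples of $p$ of absolute value less than $p$, so they form an integer progression $a, a+e, \dots, a+4e$ with $e \equiv 2d \pmod p$ and $e \ne 0$. If $e$ were odd, one of these integers would be congruent to $2$ modulo $4$, which is impossible.

So $e$ is even, and the nine terms are represented by the integers $a+ie/2 \in [1,p/4]$ for $0 \le i \le 8$. Let $v = v_2(e/2)$. If $2^v$ does not divide $a$, then all nine integers have the same $2$-adic valuation, which is a contradiction. Otherwise, dividing by $2^v$ gives a nine-term progression with odd common difference. Its even terms occur in positions of the same parity. There are at least four of them, so they cover all the even residues modulo $8$. Hence the valuations $v+1$ and $v+2$ occur in positions of the same parity, again a contradiction.
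\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The words $1^{\ell-2}00$ and $01^{\ell-2}0$ are unavoidable by Theorem~\ref{thm:induced}. So are $1^\ell$ and $1^{\ell-1}0$, as they are blocks of $1^\ell00$.

Conversely, let $w$ be unavoidable of length $\ell \ge 10^5$. By Lemma~\ref{lem:alternating}, it is not alternating. By Lemma~\ref{lem:candidates}, we may therefore assume that $w$ is $01^{\ell-2}0$ or $1^a0^b$ with $a \ge b$. In the latter case $a \ge 50000$, and so $b \le 2$ by Theorem~\ref{thm:counter}.
\end{proof}

\section{Concluding remarks}

For words of length four, there is an elementary argument that needs no density hypothesis. It gives a second proof of the case $k=2$ of Question~\ref{qn:afz}.

\begin{proposition} \label{prop:four}
If $p$ is prime and $A \subseteq \ZZ/p\ZZ$ satisfies $2 \le \abs{A} \le p-2$, then $A$ contains both $1100$ and $1010$.
\end{proposition}

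\begin{proof}
Fix $d \ne 0$, and arrange the group in the cycle $0,d,2d,\dots$. Call $x$ a \emph{change} if exactly one of $x$ and $x+d$ lies in $A$, and let $D(d)$ be the number of changes. As $p$ is odd, not every element is a change, so the changes split into maximal runs along the cycle. Exactly one of $x$ and $x+2d$ lies in $A$ if and only if exactly one of $x$ and $x+d$ is a change. Hence $D(2d)$ is twice the number of runs.

A run of length one gives an occurrence of $1100$ or its reversal, and a run of length at least three gives an occurrence of $1010$ or its reversal. So if $A$ does not contain $1100$, then $D(2d) \le D(d)$ for all $d \ne 0$, and if $A$ does not contain $1010$, then $D(2d) \ge D(d)$ for all $d \ne 0$. Summing over $d$, we see that in either case equality always holds and every run has length two. It follows that the smaller of $A$ and its complement has no two elements that differ by $d$. As $d \ne 0$ was arbitrary, this set has at most one element, a contradiction.
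\end{proof}

Up to reversal and complementation, the words that we have not decided are the alternating words of lengths $5$ to $8$ and the words $1^a0^b$ with $3 \le b \le a < 50000$. In particular, we do not know the least $k$ for which $1^k0^k$ is avoidable, or whether $111000$ is avoidable. The proof of Theorem~\ref{thm:reg} uses nothing about $w$ other than Proposition~\ref{prop:connected}, so to show that one of these words is unavoidable it would suffice to find it in all nontrivial measurable subsets of compact connected abelian groups.

Since it relies on a compactness argument, our proof of Theorem~\ref{thm:reg} gives no explicit bounds on $c$ and $M$. It would be interesting to have a finitary proof, and to know whether Theorem~\ref{thm:induced} holds with bounds comparable to those in Szemer\'edi's theorem.

\medskip

Our counterexample uses the fact that the terms in $A$ are immediately followed by the terms outside $A$. We end by asking whether the conclusion proposed by Alon, Fox, and Zhao holds once the two halves are separated by a fixed gap.

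\begin{question}
Given $k$, is there an integer $h = h(k) \ge k$ with the following property? For every $\delta>0$, every sufficiently large prime $p$, and every $A \subseteq \ZZ/p\ZZ$ with $\delta p \le \abs{A} \le (1-\delta)p$, there are $x$ and $d$ such that $x+id \in A$ and $x+(h+i)d \notin A$ for all $0 \le i < k$.
\end{question}

\end{document}
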